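\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm{e}}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\sS}{\mathscr S}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Symmetry breaking for the vortex system]
{The symmetry breaking transition of the vortex system in a disk}
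\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Microcanonical Variational Principle for vortices of one sign in the unit disk, at fixed energy and fixed moment of inertia $I\in(0,1)$. Smith and O'Neil predicted in 1990 that the equilibrium vortex leaves the center of the disk, through a second order phase transition, when its rotation frequency reaches the angular velocity of the fluid at the wall.

We prove this prediction for the global entropy maximizers and for every $I<1/2$, which is the whole range in which the low energy state is a centered vortex. The transition lies beyond the range of the canonical ensemble. For $I>1/2$ there is also a symmetry breaking transition, and we show that it is of first order when $I$ is close to $1$.
\end{abstract}

\maketitle

\section{Introduction}

Onsager \cite{O} proposed to explain the large vortices of two dimensional flows as equilibria of a gas of point vortices at negative temperature. In the mean field limit, the equilibria are the densities which maximize the entropy at given values of the conserved quantities \cite{CLMP2,ES,KL}. This problem is well understood when it is equivalent to the canonical one, which requires an inverse temperature $\beta\ge-8\pi$ \cite{CLMP1,K}. Outside this range the mean field equation can have several solutions with the same energy, and the difficulty is to decide which of them has the largest entropy (see \cite{B,BJLY}). Benedetto, Caglioti and Nolasco \cite{BCN} showed that the answer can change abruptly with the energy. Starting from unions of disjoint disks, where the solutions are explicit, they built dumbbell domains with any number of first order phase transitions.

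The classical example of a microcanonical transition for vortices takes place in a single disk, where the angular momentum is a second conserved quantity. The same model describes a magnetized electron plasma in a conducting cylinder. Smith \cite{Sm} and Smith and O'Neil \cite{SO} found, by bifurcation analysis and numerical computation, that the equilibrium is radial up to a critical energy and then moves continuously off the axis. Both phases have been observed in a Bose--Einstein condensate \cite{R}; that paper also reviews the predicted phase diagram.

A bifurcation analysis cannot exclude that a distant non radial state takes over before the bifurcation point, or that the symmetry is restored after it. To our knowledge the prediction had not been proved for any value of the angular momentum. Here we prove it for all the values for which the low energy state is a centered vortex. We also show that a distant state does take over when the vorticity is close to the wall.

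\vskip.3cm

We now fix the notation. Let $D$ be the unit disk, with polar coordinates $(r,\theta)$, and let $G$ be the inverse of $-\Delta$ in $D$ with homogeneous Dirichlet conditions. The stream function of a probability density $\rho$ on $D$ is $\Psi=G\rho$. The entropy, the energy and the moment of inertia are
\[
\cS(\rho)=-\int_D\rho\ln\rho,\qquad
\cE(\rho)=\frac12\int_D\rho\Psi,\qquad
\cI(\rho)=\int_D|x|^2\rho .
\]
The angular momentum of the flow is $(1-\cI)/2$. Let $P$ be the set of probability densities with finite entropy. The Microcanonical Variational Principle (MVP) is
\begin{equation}\label{eq:mvp}
\sS(E,I)=\sup_{\rho\in P_{E,I}}\cS(\rho),\qquad
P_{E,I}=\{\rho\in P:\ \cE(\rho)=E,\ \cI(\rho)=I\}.
\end{equation}
A \emph{maximizer} always means a global maximizer of \eqref{eq:mvp}. The associated mean field equation (MFE) is
\begin{equation}\label{eq:mfe}
-\Delta\Psi=\rho=\frac1Z\,\e^{\lambda\Psi+a|x|^2},\qquad \Psi|_{\pa D}=0,
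\end{equation}
where $Z$ is the normalization and $\lambda=-\beta$. For $\lambda\ne0$, a solution is the profile of an Euler flow which rotates rigidly with frequency
\[
\Omega=2a/\lambda .
\]
For any radial $\rho$, the fluid at the wall has angular velocity $1/(2\pi)$. The criterion of Smith and O'Neil for the transition is $\Omega=1/(2\pi)$.

For $I\in(0,1)$, let $g_I$ be the unique density proportional to $\e^{a|x|^2}$, $a\in\R$, with $\cI(g_I)=I$. We set $E_0(I)=\cE(g_I)$. Since
\begin{equation}\label{eq:gauss}
\cS(g_I)-\cS(\rho)=\int_D\rho\ln\frac{\rho}{g_I}\qquad\text{if }\cI(\rho)=I,
\end{equation}
$\sS(\cdot,I)$ is largest at $E_0(I)$, and the negative temperatures correspond to $E>E_0(I)$. The density $g_I$ is radially decreasing for $I<1/2$, uniform for $I=1/2$, and increasing for $I>1/2$.

Let us recall what is known about symmetry. For $\lambda>0$, moving plane methods show that the solutions of \eqref{eq:mfe} are radial if $a\le0$ \cite{GNN}, and more generally if $a\le2$ \cite{NNS}. Smooth rotating Euler flows in $D$ are radial if $\Omega\le\frac12\inf\rho$ or $\Omega\ge\frac12\sup\rho$ \cite{FWZ}. None of these conditions reaches the critical state found below, for which $\lambda>8\pi$, $a>2$, and $2\Omega$ is the average of $\rho$. In the other direction, a momentum constraint can force the loss of symmetry at energies which no symmetric state attains \cite{CZD,DD}. This argument does not locate a transition.

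Our results are the following.

\begin{theorem*}[Second order phase transition]
For every $I\in(0,1/2)$ the MFE has exactly one radially decreasing solution with moment of inertia $I$, $\lambda>0$ and $\Omega=1/(2\pi)$. Its inverse temperature is less than $-8\pi$. Let $E_c(I)$ be its energy.

For $E\le E_c(I)$ the maximizer is unique and radial, whenever $P_{E,I}\neq\emptyset$. For $E>E_c(I)$ no maximizer is radial \textup(see Theorems \ref{thm:branch} and \ref{thm:global}\textup).

For $E$ slightly above $E_c(I)$ the maximizer is unique up to rotations, and the distance of its center of vorticity from the origin grows like $(E-E_c(I))^{1/2}$. At $E_c(I)$ the derivative $\pa_E\sS$ is continuous and $\pa_E^2\sS$ has a finite positive jump \textup(see Theorem \ref{thm:order}\textup).
\end{theorem*}

\begin{theorem*}[First order phase transition]
For every $I\in(1/2,1)$ the maximizers are radial at low energy and non radial at high energy, and $\sS$ is not analytic at the point where the symmetry is first lost. If $I$ is close to $1$, radial and non radial maximizers coexist at this point, and $\sS$ is not differentiable there as a function of $(E,I)$ \textup(see Theorem \ref{thm:first}\textup).
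\end{theorem*}

Symmetric rearrangement does not apply to \eqref{eq:mvp}, because it changes $\cI$. Instead, we replace the angular Fourier coefficients of $\Psi$ by their absolute values. This use of the Hardy--Littlewood majorant property is in the spirit of the Fourier rearrangements of \cite{LS,BLS}. It shows that all the multipole moments of a non radial maximizer are positive, after a rotation. A balance of forces then gives the sharp bound $\Omega>1/(2\pi)$. This bound concerns the Lagrange multipliers, which are not known in advance. We turn it into a statement about $(E,I)$ through an auxiliary maximum problem and a complete description of the decreasing radial solutions.

Section 2 contains the general properties of the MVP, and Section 3 the bound on $\Omega$. The radial solutions are studied in Section 4, with the help of a comparison lemma proved in the Appendix. The phase transitions are obtained in Section 5.

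\section{MVP with angular momentum}

We use two standard facts. First, a subset of $P$ on which $\cS$ is bounded below is weakly precompact in $L^1$. On such a set $\cS$ is weakly upper semicontinuous, and $\cE$, $\cI$ are weakly continuous (see \cite{CLMP2} and \cite[Lemma 5.2]{BCN}). Second, if $\rho\in P$ then $G\rho\in C(\bar D)\cap H^1_0(D)$, and $G\rho\in W^{2,1}_{\rm loc}(D)$ by the Calder\'on--Zygmund estimate in $L\ln L$ \cite[Ch.~II]{St}.

The solutions of the MFE are smooth in $\bar D$. If $\rho$ is not uniform, the functions $1$, $|x|^2$, $\Psi$ are linearly independent, as one sees by applying $\Delta$. In this case $\rho$ determines its multipliers $(\lambda,a)$. To a solution we associate the quadratic form
\[
Q(f)=\int_D\rho f^2-\lambda\int_D\rho f\,G(\rho f).
\]
Orthogonality is always understood in $L^2(\rho\de x)$.

\begin{lemma}\label{lem:support}
Let $\rho\in P_{E,I}$ be a non uniform solution of the MFE. As $(E',I')\to(E,I)$,
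\begin{equation}\label{eq:support}
\sS(E',I')\ge\cS(\rho)-\lambda(E'-E)-a(I'-I)+O\big(|E'-E|^2+|I'-I|^2\big).
\end{equation}
If $\rho$ is a maximizer, then $Q(f)\ge0$ for all $f\in C(\bar D)$ orthogonal to $1$, $|x|^2$ and $\Psi$.
\end{lemma}

\begin{proof}
Let $f\in C(\bar D)$ be small and orthogonal to $1$. When $\rho$ is replaced by $\rho(1+f)$, the functional $\cS+\lambda\cE+a\cI$ changes by $-\frac12Q(f)+O(\|f\|_\infty^3)$. By linear independence, the map $f\mapsto(\cE,\cI)(\rho(1+f))$ is a submersion at $0$. Both statements follow from the implicit function theorem.
\end{proof}

It is useful to linearize the energy constraint, as is done for numerical purposes in \cite{TW}. Given $E$, $I$ and $\psi\in C(\bar D)$, we define the convex function
\[
F_\psi(\lambda,a)=\ln\int_D\e^{\lambda\psi+a|x|^2}-2\lambda E-aI,\qquad \lambda\ge0,\ a\in\R .
\]
By Jensen's inequality, for all $\sigma\in P$,
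\begin{equation}\label{eq:gibbs}
F_\psi(\lambda,a)\ge\cS(\sigma)+\lambda\Big(\int_D\sigma\psi-2E\Big)+a\big(\cI(\sigma)-I\big),
\end{equation}
with equality exactly when $\sigma$ is proportional to $\e^{\lambda\psi+a|x|^2}$. Suppose that $F_\psi$ has a minimum point, and call $\sigma_\psi$ the corresponding density. The first order conditions give
\begin{equation}\label{eq:kkt}
\cI(\sigma_\psi)=I,\qquad\int_D\sigma_\psi\psi\ge2E,\qquad\cS(\sigma_\psi)=\min F_\psi .
\end{equation}
If moreover $\psi\in H^1_0(D)$ and $\|\nabla\psi\|_2^2\le2E$, by expanding the square we get
\begin{equation}\label{eq:cs}
\tfrac12\|\nabla(G\sigma_\psi-\psi)\|_2^2\le\cE(\sigma_\psi)-E .
\end{equation}

\begin{theorem}[Microcanonical Variational Principle]\label{thm:mvp}
Let $I\in(0,1)$.
\begin{enumerate}[i)]
\item If $E\le E_0(I)$ and $P_{E,I}\ne\emptyset$, there is a unique maximizer, and it is radial.
\item If $E>E_0(I)$, maximizers exist, and they coincide with the maximizers of $\cS$ on $\{\cE\ge E,\ \cI=I\}$. Each of them solves the MFE with $\lambda>0$. Moreover $F_\Psi$ is coercive, $(\lambda,a)$ is its only minimum point, and $\min F_\Psi=\sS(E,I)$.
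\end{enumerate}
\end{theorem}

\begin{proof}
i) On the convex set $\{\cE\le E,\ \cI=I\}$ the strictly concave functional $\cS$ has a unique maximizer $\rho$, which is therefore radial. If $\cE(\rho)<E$, we could increase $\cS$ by moving $\rho$ slightly towards $g_I$. Hence $\cE(\rho)=E$.

ii) The set $\{\cE\ge E,\ \cI=I\}$ contains uniform densities on small disks, so $\cS$ has a maximizer $\rho$ on it. As before, $\cE(\rho)=E$. Since $\rho\ne g_I$, $\rho$ is not uniform.

We claim that some $\sigma\in P$ satisfies $\cI(\sigma)=I$ and $\int\sigma\Psi>2E$. Suppose not. Then the concave function $t\mapsto\sup\{\int\sigma\Psi:\ \sigma\in P,\ \cI(\sigma)=t\}$, $0<t<1$, equals $2E$ at $t=I$. Take a supporting line at this point, and let $\sigma$ concentrate at an arbitrary point of $D$. We find $c\in\R$ such that
\[
u=2E-c(|x|^2-I)-\Psi\ge0\quad\text{in }D .
\]
Since $\int\rho u=0$, $\rho$ vanishes a.e.\ on $\{u>0\}$. Since $u\in W^{2,1}_{\rm loc}$, $\Delta u=\rho-4c$ vanishes a.e.\ on $\{u=0\}$. Thus $c>0$, and $u$ is superharmonic with an interior zero. So $u\equiv0$ and $\rho$ is uniform, a contradiction.

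By the claim and \eqref{eq:gibbs}, $F_\Psi\to+\infty$ as $\lambda\to+\infty$, uniformly in $a$. For bounded $\lambda$, $F_\Psi\to+\infty$ as $|a|\to\infty$, because $0<I<1$. So $F_\Psi$ is coercive, and it is strictly convex by linear independence. By \eqref{eq:cs} we have $\cE(\sigma_\Psi)\ge E$, hence
\[
\cS(\sigma_\Psi)\le\cS(\rho)\le\min F_\Psi=\cS(\sigma_\Psi).
\]
The equality case of \eqref{eq:gibbs} gives $\rho=\sigma_\Psi$. Finally $\lambda\ne0$, because $\rho\ne g_I$.
\end{proof}

The next lemma allows us to rearrange the stream function rather than the density.

\begin{lemma}\label{lem:test}
Let $\Psi$ be the stream function of a maximizer with $E>E_0(I)$ and multipliers $(\lambda,a)$. Let $\psi\in C(\bar D)\cap H^1_0(D)$ satisfy $\|\nabla\psi\|_2^2\le2E$ and $F_\psi\ge F_\Psi$. Then $\psi$ is the stream function of a maximizer with the same $E$, $I$, $\lambda$, $a$. In particular $\|\nabla\psi\|_2^2=2E$ and $F_\psi(\lambda,a)=F_\Psi(\lambda,a)$.
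\end{lemma}

\begin{proof}
The function $F_\psi$ is coercive, so it has a minimum point $(\lambda',a')$. By \eqref{eq:kkt}, \eqref{eq:cs} and Theorem \ref{thm:mvp},
\[
\sS(E,I)\ge\cS(\sigma_\psi)=F_\psi(\lambda',a')\ge F_\Psi(\lambda',a')\ge\sS(E,I).
\]
Hence $(\lambda',a')=(\lambda,a)$, and $\sigma_\psi$ is a maximizer with energy $E$. Then \eqref{eq:cs} gives $G\sigma_\psi=\psi$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $I\ne1/2$, and let $\rho_j$ be maximizers at $(E_j,I)$, with $E_j>E_0(I)$ and $E_j\to E$. Along a subsequence, $\ln\rho_j\to\ln\rho$ uniformly, where $\rho$ is a maximizer at $(E,I)$, and the multipliers of $\rho_j$ converge to those of $\rho$.
\end{lemma}

\begin{proof}
The maximizers at $(E,I)$ are non uniform solutions of the MFE, also when $E=E_0(I)$. Hence $\liminf\cS(\rho_j)\ge\sS(E,I)$ by \eqref{eq:support}. A subsequence of $\rho_j$ then converges weakly to a maximizer $\rho$, and $\Psi_j\to\Psi$ weakly in $H^1_0$.

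For $\eps>0$ small, there are four bounded densities $\sigma=\rho(1+f)$ for which the pair $(\int\sigma\Psi-2E,\ \cI(\sigma)-I)$ takes the four values $(\pm\eps,\pm\eps)$. By \eqref{eq:gibbs},
\[
\ln\pi\ge\cS(\rho_j)\ge\cS(\sigma)+\lambda_j\Big(\int_D\sigma\Psi_j-2E_j\Big)+a_j\big(\cI(\sigma)-I\big),
\]
so $(\lambda_j,a_j)$ is bounded. We have $Z_j\ge\pi\e^{-|a_j|}$, and by the Moser--Trudinger inequality $\rho_j$ is bounded in $L^4$. Thus $\Psi_j\to\Psi$ in $C^1(\bar D)$, and we pass to the limit in \eqref{eq:mfe}.
\end{proof}

\section{The symmetry of the maximizers}

From now on, for a solution of the MFE we write
\[
\mu=\frac{\lambda}{4\pi},\qquad\tau=a-\mu,\qquad b=\pi\rho|_{\pa D},\qquad v=\ln\rho .
\]
For $\lambda>0$, $\tau$ has the sign of $\Omega-1/(2\pi)$. The function $v$ solves the autonomous equation
\begin{equation}\label{eq:v}
-\Delta v=\lambda\e^v-4a .
\end{equation}
If $\rho$ is radial, then $v'(1)=2\tau$.

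We begin with some identities. In the first one we allow an external field $\xi x_1$, which will be needed in Section 5.

\begin{lemma}\label{lem:id}
Let $\rho=Z^{-1}\e^{\lambda\Psi+a|x|^2+\xi x_1}\in P_{E,I}$, with $\Psi=G\rho$, be even in $x_2$. Set $m_n=\int_D\rho\,r^n\cos n\theta$. Then
\begin{equation}\label{eq:force}
\int_{\pa D}\rho\cos\theta=\xi+2\tau m_1-2\mu\sum_{n\ge1}m_nm_{n+1}.
\end{equation}
If $\xi=0$, we also have
\begin{equation}\label{eq:poho}
b=1+aI-\frac\mu2-\mu\sum_{n\ge1}m_n^2,\qquad
\cS(\rho)=\ln\frac\pi b-2\lambda E+a(1-I).
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ be the outer normal. The expansion of the Poisson kernel gives $-2\pi\,\pa_\nu\Psi=1+2\sum_{n\ge1}m_n\cos n\theta$. Therefore
\[
\int_{\pa D}(\pa_\nu\Psi)^2\cos\theta=\frac1\pi\sum_{n\ge0}m_nm_{n+1},\qquad
\int_{\pa D}(\pa_\nu\Psi)^2=\frac1{2\pi}\Big(1+2\sum_{n\ge1}m_n^2\Big).
\]
For the vector fields $X=(1,0)$ and $X=x$, the Rellich--Pohozaev identity reads
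\[
\int_D\rho\,X\cdot\nabla\Psi=-\frac12\int_{\pa D}(\pa_\nu\Psi)^2X\cdot\nu .
\]
We insert it in $\int_{\pa D}\rho\,X\cdot\nu=\int_D\rho\,(\operatorname{div}X+X\cdot\nabla\ln\rho)$, and obtain \eqref{eq:force} and the first formula in \eqref{eq:poho}. The second follows from $\ln\rho=\ln(b/\pi)+\lambda\Psi+a(|x|^2-1)$.
\end{proof}

\begin{theorem}[Non radial maximizers]\label{thm:rigid}
Let $\rho$ be a non radial maximizer, for any $E$ and $I$. After a rotation, $\rho$ is even in $x_2$ and $m_n>0$ for all $n$. Moreover
\begin{equation}\label{eq:omega}
2\pi\Omega=1+\frac1{m_1}\sum_{n\ge1}m_nm_{n+1}>1 ,
\end{equation}
so that $\tau>0$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:mvp}, $E>E_0(I)$ and $\lambda>0$. We write
\[
\Psi=\sum_{n\in\Z}\Psi_n(r)\e^{in\theta},\qquad
\Psi^\#=\sum_{n\in\Z}|\Psi_n(r)|\e^{in\theta}.
\]
Since $|\Psi_{-n}|=|\Psi_n|\le C/(1+n^2)$, and $\Psi_n(0)=0$ for $n\ne0$, the function $\Psi^\#$ is real and continuous in $\bar D$. From
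\begin{equation}\label{eq:dir}
\|\nabla\Psi\|_2^2=2\pi\sum_{n}\int_0^1\Big(|\Psi_n'|^2+\frac{n^2}{r^2}|\Psi_n|^2\Big)r\de r
\end{equation}
we see that $\Psi^\#\in H^1_0(D)$ and $\|\nabla\Psi^\#\|_2^2\le2E$. For every $r$ and every integer $k\ge1$,
\begin{equation}\label{eq:major}
\int_0^{2\pi}\Psi^k\de\theta=2\pi\sum_{n_1+\dots+n_k=0}\Psi_{n_1}\cdots\Psi_{n_k}
\le\int_0^{2\pi}(\Psi^\#)^k\de\theta .
\end{equation}
Expanding the exponential, we get $F_{\Psi^\#}\ge F_\Psi$. By Lemma \ref{lem:test}, $\Psi^\#=G\rho^\#$, where $\rho^\#$ is proportional to $\e^{\lambda\Psi^\#+a|x|^2}$.

\smallskip
We now show that all the modes are present. On the mode $n$, the operator $G$ acts with respect to the measure $s\de s$ through the kernel
\begin{equation}\label{eq:kernel}
G_n(r,s)=\frac12\int_{rs}^{\min(r/s,\,s/r)}t^{|n|-1}\de t>0,\qquad r,s\in(0,1).
\end{equation}
The $n$-th Fourier coefficient of $\rho^\#$ is a positive multiple of
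\[
\e^{ar^2}\sum_{k\ge0}\frac{\lambda^k}{k!}\sum_{n_1+\dots+n_k=n}|\Psi_{n_1}|\cdots|\Psi_{n_k}|\ \ge0 .
\]
Hence each $|\Psi_n|$ is either identically zero or positive on $(0,1)$. The term $k=2$ shows that the set of $n$ for which it is positive is closed under addition. This set is symmetric and contains a nonzero integer, so it equals $p\Z$ for some $p\ge1$. The function $\psi=\sum_n|\Psi_{pn}|\e^{in\theta}$ satisfies $\psi(r,p\theta)=\Psi^\#(r,\theta)$, hence $F_\psi=F_{\Psi^\#}$. If $p\ge2$, then $\|\nabla\psi\|_2^2<2E$ by \eqref{eq:dir}, which contradicts Lemma \ref{lem:test}. Thus $p=1$.

\smallskip
Next we use the equalities in Lemma \ref{lem:test}. Since $\|\nabla\Psi^\#\|_2=\|\nabla\Psi\|_2$, the phase of $\Psi_1$ is constant on $(0,1)$, and after a rotation $\Psi_1>0$. Since $F_{\Psi^\#}(\lambda,a)=F_\Psi(\lambda,a)$, equality holds in \eqref{eq:major}. For $k=3$ this gives $\Psi_1\Psi_n\overline{\Psi_{n+1}}>0$, and by induction $\Psi_n>0$ for all $n\ge1$. Also $\Psi_0>0$, because $\Psi>0$. So $\Psi=\Psi^\#$, the density $\rho=\rho^\#$ is even in $x_2$, and all its Fourier coefficients are positive. In particular $m_n>0$.

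Finally, $\rho$ is constant on $\pa D$. The left side of \eqref{eq:force} vanishes, and we obtain \eqref{eq:omega}.
\end{proof}

For radial solutions the relevant perturbations are the translations. By \eqref{eq:v}, the functions $\pa_iv$ solve $-\Delta f=\lambda\rho f$.

\begin{proposition}[Radial maximizers]\label{prop:mono}
If $\rho$ is a radial maximizer with $E>E_0(I)$, then $v'\ne0$ on $(0,1)$. In particular $I\ne1/2$, $\rho$ is decreasing if $I<1/2$, and $\rho$ is increasing if $I>1/2$.
\end{proposition}

\begin{proof}
Suppose that $v'(r_0)=0$ with $0<r_0<1$. Since $v$ is not constant, uniqueness for the radial form of \eqref{eq:v} gives $v''(r_0)\ne0$. Let $f=\pa_1v$ for $r\le r_0$, and $f=0$ for $r>r_0$. Then $f$ is Lipschitz, it is orthogonal to all radial functions, and $\|\nabla f\|_2^2=\lambda\int\rho f^2$. Unlike $G(\rho f)$, it is not of class $C^1$. Therefore
\[
0<\big\|\nabla\big(f-\lambda G(\rho f)\big)\big\|_2^2=-\lambda Q(f),
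\]
which contradicts Lemma \ref{lem:support}. The last assertions follow by comparison with the uniform density, whose moment of inertia is $1/2$.
\end{proof}

\begin{lemma}\label{lem:modes}
Let $\rho$ be a radial solution of the MFE with $\lambda\ge0$ and $v'\ne0$ on $(0,1)$. Let $f\in L^2(D)\setminus\{0\}$ have zero average on the circles centered at $0$. Then $Q(f)\ge0$, and equality implies that $\tau=0$ and $f\in\operatorname{span}\{\pa_1v,\pa_2v\}$.
\end{lemma}

\begin{proof}
We may assume $\lambda>0$. On the mode $n$, $Q$ is the form of $1-T_n$, where $T_nf=\lambda\int_0^1G_n(\cdot,s)\rho(s)f(s)s\de s$. The operator $T_n$ is compact and self-adjoint in $L^2(\rho s\de s)$, and its kernel is positive. So $\|T_n\|$ is a simple eigenvalue with a positive eigenfunction. By \eqref{eq:kernel}, $\|T_n\|<\|T_1\|$ for $|n|\ge2$.

The function $\pa_1v-\lambda G(\rho\,\pa_1v)$ is harmonic and equals $2\tau\cos\theta$ on $\pa D$. Hence $T_1|v'|=|v'|-2|\tau|r$. Pairing with the positive eigenfunction, we get $\|T_1\|\le1$. Equality holds only if $\tau=0$, and then the eigenfunction is $|v'|$.
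\end{proof}

\section{The branch of decreasing solutions}

Let $\cD$ be the set of solutions of the MFE with $\lambda\ge0$ which are radial, nonincreasing and not uniform. They satisfy $\cI<1/2$, $b<1$ and $\tau\le0$. Uniqueness for the radial form of \eqref{eq:v} gives
\begin{equation}\label{eq:strict}
v''(0)<0,\qquad v'<0\ \text{ on }(0,1),\qquad v''(1)>0\ \text{ if }\tau=0 .
\end{equation}
We say that two solutions are close if the triples $(v,\lambda,a)$ are close in $C(\bar D)\times\R^2$. The functions $v$ are then close in $C^2(\bar D)$. By \eqref{eq:strict}, a radial solution close to an element of $\cD$ belongs to $\cD$ if and only if $\lambda\ge0$ and $\tau\le0$.

The analysis of $\cD$ rests on the following lemma (see the proof in Appendix \ref{app}). We denote by $B_R$ the disk of radius $R$ centered at $0$.

\begin{lemma}\label{lem:sturm}
Let $\rho\in\cD$ with $a>0$, and let $0<R\le1$. Let $f\not\equiv0$ be a smooth radial solution of $\Delta f+\lambda\rho f=c\,\Delta v$ in $B_R$, for some $c\in\R$. Then $f$ has at most one zero in $(0,R)$, and it changes sign there.
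\end{lemma}

\begin{proposition}[Radial stability]\label{prop:stab}
If $\rho\in\cD$, then $Q(f)>0$ for every radial $f\in C(\bar D)\setminus\{0\}$ orthogonal to $1$ and $v$.
\end{proposition}

\begin{proof}
Suppose first that $a\le0$. Let $y=r^2$, and let $M(y)$ be the mass of $\rho$ in $\{|x|^2<y\}$. Then $M'=\pi\rho$, and the MFE becomes
\begin{equation}\label{eq:mass}
(\ln M')'=a-\mu M/y .
\end{equation}
Write $\zeta(y)=\int_{|x|^2<y}\rho f=yM'\chi$. The function $\chi$ is bounded and $\chi(1)=0$. With $u=1+ay-\mu M$ we have $(yM')'=uM'$, and therefore
\[
\frac{\zeta'^2}{M'}-\mu\frac{\zeta^2}y=y^2M'\chi'^2-ayM'\chi^2+\big(uyM'\chi^2\big)' .
\]
The integral of the left side over $(0,1)$ is $Q(f)$, and the last term has integral zero. Hence $Q(f)>0$.

Suppose now that $a>0$. For $0<R\le1$ let $G^R$ be the Dirichlet Green operator of $B_R$, and set
\[
\kappa(R)=\sup\ \lambda\int_{B_R}\rho f\,G^R(\rho f),
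\]
over the radial $f$ of norm one in $L^2(B_R,\rho\de x)$ which are orthogonal there to $1$ and $v$. After rescaling to $D$, the compact operator involved depends continuously on $R$ in norm. So does the projection on the constraints, because $v$ is not constant on $B_R$. Thus $\kappa$ is continuous, and clearly $\kappa(R)\to0$ as $R\to0$.

If $\kappa(R)=1$, the supremum is attained at some $f$ with $f-\lambda G^R(\rho f)=c_1+c_2v$, to which Lemma \ref{lem:sturm} applies. Since $f$ is orthogonal to $1$, it changes sign at exactly one point $r_0$. Then $f\,(v-v(r_0))$ has a constant sign, which contradicts the orthogonality. So $\kappa$ never takes the value $1$, and $\kappa(1)<1$.
\end{proof}

It is convenient to replace the energy by
\[
\cK=\cE+\frac{\cI}{4\pi},\qquad\text{whose first variation is}\quad\Phi=\Psi+\frac{|x|^2}{4\pi}.
\]
The multipliers conjugate to $(\cK,\cI)$ are $(\lambda,\tau)$, since
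\begin{equation}\label{eq:conj}
v=\lambda\Phi+\tau|x|^2-\ln Z,\qquad\lambda\cE+a\cI=\lambda\cK+\tau\cI .
\end{equation}
We denote by $K$ the value of $\cK$. In what follows $\pa_I$ is taken at fixed $K$.

\begin{proposition}[Local structure]\label{prop:local}
The radial solutions of the MFE close to a given $\rho\in\cD$ form an analytic family parametrized by $(K,I)$. At $\rho$,
\[
\pa_K\lambda>0\quad\text{if }\lambda=0,\qquad\qquad
\pa_I\tau>0\ \text{ and }\ \pa_K\tau>0\quad\text{if }\tau=0 .
\]
\end{proposition}

\begin{proof}
We regard the first equation in \eqref{eq:conj}, with the constraints on the mass, $\cK$ and $\cI$, as an analytic system for a radial $v\in C(\bar D)$ and the numbers $\lambda$, $\tau$, $\ln Z$. Its linearization is
\begin{equation}\label{eq:lin}
\begin{gathered}
f-\lambda G(\rho f)=\dot\lambda\,\Phi+\dot\tau\,|x|^2+c,\\
\int_D\rho f=0,\qquad\int_D\rho f\Phi=\dot K,\qquad\int_D\rho f|x|^2=\dot I .
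\end{gathered}
\end{equation}
This is a Fredholm problem of index zero for $(f,\dot\lambda,\dot\tau,c)$. Testing with $\rho f$, we get
\begin{equation}\label{eq:maxwell}
Q(f)=\dot\lambda\dot K+\dot\tau\dot I .
\end{equation}
If $\dot K=\dot I=0$, then $f=0$ by Proposition \ref{prop:stab}, and $\dot\lambda=\dot\tau=c=0$ by linear independence. The analytic implicit function theorem gives the family.

If $\lambda=0$, we take $(\dot K,\dot I)=(1,0)$ in \eqref{eq:maxwell} and find $\pa_K\lambda=\int\rho f^2>0$.

Let $\tau=0$. Since $\rho$ is not uniform, $a=\mu>0$, and $\Phi=(v+\ln Z)/\lambda$ is strictly decreasing. For $(\dot K,\dot I)=(0,1)$ the function $f$ is nonzero and orthogonal to $1$ and $v$. Hence $\pa_I\tau=Q(f)>0$.

Now take $\dot K=1$ and $\dot I=-\pa_K\tau/\pa_I\tau$, so that $\dot\tau=0$. By \eqref{eq:lin} and Lemma \ref{lem:sturm}, $f$ changes sign at exactly one point $r_0$. Since $\int\rho f(\Phi-\Phi(r_0))=1$, $f$ is positive for $0<r<r_0$. Then $\dot I=\int\rho f(r^2-r_0^2)<0$, that is $\pa_K\tau>0$.
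\end{proof}

\begin{theorem}[The decreasing branch]\label{thm:branch}
Let $I\in(0,1/2)$. The set $\cD_I=\{\rho\in\cD:\ \cI(\rho)=I\}$ is an analytic arc, parametrized by the energy on an interval $[E_0(I),E_c(I)]$, with $E_0(I)<E_c(I)<+\infty$. On this arc $\lambda=0$ only at $E_0(I)$. Moreover $\tau=0$ exactly at $E_c(I)$, and there $\lambda>8\pi$. The function
\[
K_c(I)=E_c(I)+I/(4\pi)
\]
is analytic and strictly decreasing on $(0,1/2)$.
\end{theorem}

\begin{proof}
We first show that $\cD_I$ is compact. For a radial solution \eqref{eq:poho} gives
\begin{equation}\label{eq:pohorad}
b=1+aI-\mu/2 .
\end{equation}
Since $b>0$, $\mu\ge0$ and $a\le\mu$, it follows that $-1/I\le a\le\mu\le(1/2-I)^{-1}$.

Suppose that $\lambda_j\rho_j(0)=\eps_j^{-2}\to\infty$ along a sequence in $\cD_I$. The functions $V_j(r)=v_j(\eps_jr)-v_j(0)$ solve $-\Delta V_j=\e^{V_j}-4a_j\eps_j^2$. They converge locally uniformly to $V=-2\ln(1+r^2/8)$, for which $\int_0^8\e^Vs\de s=32/9>3$. So, for $j$ large and $r\ge r_j=8\eps_j$,
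\[
-rv_j'(r)=\lambda_j\int_0^r\rho_j\,s\de s-2a_jr^2\ge3-Cr^2 .
\]
Since $\pi r_j^2\rho_j(r_j)\le1$, we get $\rho_j(r)\le Cr_j/r^3$ for $r\ge r_j$. Then $I\le r_j^2+Cr_j\to0$, which is absurd. Thus $\lambda\rho(0)$ is bounded on $\cD_I$. By \eqref{eq:v} so is $v'$, and compactness follows from the normalization and the Ascoli theorem.

At fixed $I$, the variables $E$ and $K$ differ by a constant. By Proposition \ref{prop:local} and the observation after \eqref{eq:strict}, the energy maps a neighborhood in $\cD_I$ of a point of energy $E$ homeomorphically onto
\[
(E-\eps,E+\eps)\ \text{ if }\lambda>0>\tau,\qquad
[E,E+\eps)\ \text{ if }\lambda=0,\qquad
(E-\eps,E]\ \text{ if }\tau=0 .
\]
Therefore each component of $\cD_I$ is a compact arc along which the energy is strictly monotone. Its lower end is its only point with $\lambda=0$, and its upper end is its only point with $\tau=0$. The only element of $\cD_I$ with $\lambda=0$ is $g_I$, so there is exactly one component.

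At the upper end $a=\mu$, and $I>b/2$ because $\pi\rho>b$ in $D$. Then \eqref{eq:pohorad} gives $\frac\mu2(1-b)>1-b$, that is $\lambda>8\pi$.

Finally, near the upper end the equation $\tau=0$ defines $K$ as an analytic function of $I$, with derivative $-\pa_I\tau/\pa_K\tau<0$. The corresponding solutions belong to $\cD$, so this function is $K_c$.
\end{proof}

\begin{remark}
The critical states can be computed from one Cauchy problem. Solve
\[
w''+w'/r+\e^w-1=0,\qquad w(0)>0,\quad w'(0)=0,
\]
up to the first positive zero $R$ of $w'$. The critical state is $\rho(x)=\pi^{-1}\e^{w(R|x|)}$, with $\beta=-\pi R^2$. By Theorem \ref{thm:branch}, each $I\in(0,1/2)$ is obtained for exactly one value of $w(0)$.
\end{remark}

\section{Phase transitions}

\subsection{The second order transition}

In this subsection $I\in(0,1/2)$. We first show that the MVP selects the decreasing branch along its whole length.

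\begin{theorem}[The sharp threshold]\label{thm:global}
If $E\le E_c(I)$ and $P_{E,I}\ne\emptyset$, the maximizer is unique and radial. For $E_0(I)\le E\le E_c(I)$ it is the element of $\cD_I$ with energy $E$. If $E>E_c(I)$, no maximizer is radial.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:mvp} and \eqref{eq:gauss} we may assume $E>E_0(I)$. By Proposition \ref{prop:mono}, a radial maximizer belongs to $\cD_I$. In view of Theorem \ref{thm:branch}, it only remains to exclude non radial maximizers for $E\le E_c(I)$.

Suppose that $\rho$ is such a maximizer, and let $K=\cK(\rho)\le K_c(I)$. Let $\hat\rho$ maximize $\cS$ on
\[
\{\sigma\in P:\ \cK(\sigma)\ge K,\ \cI(\sigma)\le I\}.
\]
We mark with a hat the quantities related to $\hat\rho$.

By Theorem \ref{thm:rigid}, $\rho$ has $\tau>0$. By \eqref{eq:support} and \eqref{eq:conj}, we can gain entropy by decreasing $I$ at fixed $K$. So $\cS(\hat\rho)>\sS(E,I)$. This implies $\hat I<I$, since otherwise $\hat E\ge E$, in contradiction with Theorem \ref{thm:mvp} ii).

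The density $\hat\rho$ maximizes $\cS$ on $\{\cE\ge\hat E,\ \cI=\hat I\}$. Thus either $\hat\rho=g_{\hat I}$, or $\hat\rho$ is a maximizer with $\hat E>E_0(\hat I)$. In both cases it solves the MFE with $\hat\lambda\ge0$, and it is not uniform because $\hat I<1/2$. We apply \eqref{eq:support} at $\hat\rho$. The constraint on $\cI$ is not active, so $\hat\tau=0$. Then $\hat\lambda>0$, because $\hat\rho$ is not uniform. Hence $\hat E>E_0(\hat I)$, and by \eqref{eq:support} the constraint on $\cK$ is active.

Since $\hat\tau=0$, Theorem \ref{thm:rigid} shows that $\hat\rho$ is radial. By Proposition \ref{prop:mono} it belongs to $\cD_{\hat I}$, and by Theorem \ref{thm:branch} it is the upper end of this arc. We conclude that
\[
K=\cK(\hat\rho)=K_c(\hat I)>K_c(I)\ge K,
\]
a contradiction.
\end{proof}

In particular, for $I<1/2$ a maximizer with negative temperature is radial if and only if $\Omega\le1/(2\pi)$.

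To find the order of the transition we need the sign of a quartic coefficient, and the critical state is not explicit. We obtain the sign from Theorem \ref{thm:rigid}, without computing the coefficient.

\begin{theorem}[Second order phase transition]\label{thm:order}
Let $E_c=E_c(I)$. For $E>E_c$ close to $E_c$ the maximizer $\rho_E$ is unique up to rotations, and for some $C>0$
\[
\Big|\int_Dx\,\rho_E\Big|^2=C(E-E_c)+O\big((E-E_c)^2\big).
\]
Near $E_c$ the function $\sS(\cdot,I)$ is of class $C^1$ and analytic on each side. Its one-sided second derivatives at $E_c$ are finite, and
\[
\pa_E^2\sS(E_c^+,I)>\pa_E^2\sS(E_c^-,I).
\]
\end{theorem}

\begin{proof}
Let $\rho_c$ be the maximizer at $E_c$. We add the constraint $m_1=\int x_1\rho=\ell$, with multiplier $\xi$. That is, we look for densities close to $\rho_c$ and even in $x_2$, with
\[
\ln\rho=\lambda\Phi+\tau|x|^2+\xi x_1-\ln Z
\]
and prescribed values of $(\cK,\cI,m_1)$. As in Proposition \ref{prop:local}, an element $f$ of the kernel of the linearized problem at $\rho_c$ is orthogonal to $1$, $\Phi$, $|x|^2$, $x_1$, and satisfies $Q(f)=0$. The form $Q$ splits into the contributions of the radial part of $f$ and of the rest. By Proposition \ref{prop:stab} and Lemma \ref{lem:modes}, $f$ is a multiple of $\pa_1\ln\rho_c$. But $\int x_1\pa_1\rho_c=b-1\ne0$, so $f=0$.

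Hence the solutions close to $\rho_c$, with $\xi$ small, form an analytic family parametrized by $(K,I,\ell)$. For $\ell=0$ it is the radial family of Proposition \ref{prop:local}, whose quantities we mark with the index $0$. By reflection in $x_1$, the entropy of the family is even in $\ell$:
\begin{equation}\label{eq:landau}
s(K,I,\ell)=s_0(K,I)+A(K,I)\,\ell^2-B(K,I)\,\ell^4+O(\ell^6).
\end{equation}
Moreover $\de s=-\lambda\de K-\tau\de I-\xi\de\ell$. So
\begin{equation}\label{eq:xitau}
\xi=-2\ell\big(A-2B\ell^2+O(\ell^4)\big),\qquad
\tau=\tau_0-\pa_IA\,\ell^2+O(\ell^4).
\end{equation}

We compute $A$ from \eqref{eq:force}. The left side is $b_0\xi+O(\ell^2)$. The series is $O(\ell^2)$, because $|m_n|\le C\|\rho-\rho_0\|_\infty/n$ for $n\ge1$. Thus $(1-b_0)\xi=-2\tau_0\ell+O(\ell^2)$, and
\[
A=\frac{\tau_0}{1-b_0}.
\]
By Proposition \ref{prop:local}, at the critical point we have $A=0$, $\pa_KA>0$ and $\pa_IA>0$.

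Now we keep $I$ fixed and let $E\to E_c^+$. By Theorem \ref{thm:global} the maximizers are not radial, and we rotate them as in Theorem \ref{thm:rigid}. By Lemma \ref{lem:compact} and the uniqueness at $E_c$, they converge to $\rho_c$ with their multipliers. So, for $E$ close to $E_c$, they belong to our family, with $\xi=0$ and $\ell\to0^+$. By \eqref{eq:xitau} they satisfy
\begin{equation}\label{eq:bif}
A-2B\ell^2+O(\ell^4)=0,
\end{equation}
and consequently
\[
\tau=\big(2(1-b_0)B-\pa_IA\big)\ell^2+O(\ell^4).
\]
Since $\tau>0$ by Theorem \ref{thm:rigid}, at the critical point we must have
\[
B\ge\frac{\pa_IA}{2(1-b_0)}>0 .
\]

Equation \eqref{eq:bif} is analytic in $E$ and $\ell^2$. Since $B>0$, it has a unique small solution, which is analytic in $E$:
\[
\ell^2=\frac{\pa_KA}{2B}(E-E_c)+O\big((E-E_c)^2\big),
\]
where the coefficients are evaluated at the critical point. This proves the uniqueness and the first expansion. By Theorem \ref{thm:global}, $\sS(E,I)=s_0(K,I)$ for $E\le E_c$ close to $E_c$. For $E>E_c$, \eqref{eq:landau} gives
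\[
\sS(E,I)=s_0(K,I)+\frac{(\pa_KA)^2}{4B}(E-E_c)^2+O\big((E-E_c)^3\big),
\]
with an analytic right side. So $\pa_E\sS$ is continuous, and $\pa_E^2\sS$ jumps by $(\pa_KA)^2/(2B)$.
\end{proof}

Along these maximizers $\Omega\to1/(2\pi)$, so the lower bound in Theorem \ref{thm:rigid} is sharp.

\subsection{The first order transition}

For $I=1/2$, Proposition \ref{prop:mono} shows that no maximizer is radial as soon as $E>E_0(1/2)=1/(16\pi)$. For $I\in(1/2,1)$ we define
\[
E_s(I)=\inf\{E:\ \text{there is a non radial maximizer at }(E,I)\}.
\]

\begin{theorem}[Symmetry breaking near the wall]\label{thm:first}
Let $I\in(1/2,1)$.
\begin{enumerate}[i)]
\item No maximizer is radial for $E\ge(1-I)/(8\pi)$. Moreover $E_s(I)>E_0(I)$, and $\sS$ is not analytic at $(E_s(I),I)$.
\item There is $I_*<1$ such that, for $I\in(I_*,1)$, radial and non radial maximizers coexist at $(E_s(I),I)$, and $\sS$ is not differentiable at this point.
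\end{enumerate}
\end{theorem}

\begin{proof}
i) Set $\delta=1-I$. For a radially increasing density the mass function $M(y)$ is strictly convex, so $M(y)<y$ on $(0,1)$. Hence
\begin{equation}\label{eq:bound}
\cE=\frac1{8\pi}\int_0^1\frac{M^2}y\de y<\frac1{8\pi}\int_0^1M\de y=\frac\delta{8\pi}.
\end{equation}
This applies to $g_I$ and, by Proposition \ref{prop:mono}, to all radial maximizers with $E>E_0(I)$. The first assertion follows, and $E_0(I)\le E_s(I)<+\infty$.

Let $\rho_j$ be non radial maximizers with $E_j\to E_s(I)$. By Lemma \ref{lem:compact} we may assume that they converge to a maximizer $\rho_*$ at $(E_s(I),I)$. We claim that
\begin{equation}\label{eq:alt}
\text{either $\rho_*$ is not radial, or it has $\tau=0$.}
\end{equation}
Indeed, the functions $f_j=\pa_\theta v_j/\|\pa_\theta v_j\|_2$ solve $f_j=\lambda_jG(\rho_jf_j)$. Along a subsequence they converge in $L^2$ to some $f\ne0$ with zero circular averages and $Q(f)=0$. If $\rho_*$ is radial, Lemma \ref{lem:modes} gives $\tau=0$.

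The density $g_I$ is radial and has $\tau=a>0$. So $\rho_*\ne g_I$, and $E_s(I)>E_0(I)$. Letting $E\to E_s(I)^-$ in Lemma \ref{lem:compact}, we also find a radial maximizer at $(E_s(I),I)$.

Suppose that $\sS$ is differentiable at a point $(E,I)$ with $E>E_0(I)$. By \eqref{eq:support}, every maximizer at this point has $(\lambda,a)=-\nabla\sS$. By \eqref{eq:poho}, after the rotation of Theorem \ref{thm:rigid}, every maximizer satisfies
\begin{equation}\label{eq:hj}
\mu\sum_{n\ge1}m_n^2=1+aI-\frac\mu2-\pi\e^{a(1-I)-2\lambda E-\sS(E,I)}.
\end{equation}
The right side depends only on $E$, $I$, $\sS$ and $\nabla\sS$. The left side vanishes if and only if the maximizer is radial. If $\sS$ were analytic at $(E_s(I),I)$, the right side would be analytic in $E$ and zero on the left of $E_s(I)$. It would then vanish in a neighborhood of $E_s(I)$, against the definition of $E_s(I)$.

\smallskip
ii) By \eqref{eq:hj}, radial and non radial maximizers cannot coexist at a point where $\sS$ is differentiable. In view of \eqref{eq:alt}, it is enough to show that, for $\delta$ small, no radial maximizer with $E>E_0(I)$ has $\tau=0$. Suppose that such maximizers $\rho$ exist along a sequence $\delta\to0$.

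Let $\omega$ be the uniform density on a disk of radius $\delta/4$ and center $x_0$, with $|x_0|^2=I-\delta^2/32$. This disk is contained in $D$, and $\cI(\omega)=I$. The Green function increases with the domain, so $\cE(\omega)\ge1/(16\pi)$. Set
\[
\sigma=(1-t)g_I+t\omega,\qquad t=\sqrt{2\delta}.
\]
Then $\cI(\sigma)=I$, and $\cE(\sigma)\ge t^2\cE(\omega)\ge\delta/(8\pi)>\cE(\rho)$ by \eqref{eq:bound}. By Theorem \ref{thm:mvp} ii), $\cS(\rho)\ge\cS(\sigma)$. Using \eqref{eq:gauss}, the concavity of $\cS$ and $\cS(g_I)\le\ln\pi$, we get
\[
\int_D\rho\ln\frac\rho{g_I}\le t\big(\cS(g_I)-\cS(\omega)\big)\le\sqrt{2\delta}\,\ln\frac{16}{\delta^2}\to0 .
\]
By Pinsker's inequality, $\|\rho-g_I\|_1\to0$.

Consider the variable $z=(1-|x|^2)/\delta\in(0,1/\delta)$. Under $g_I$ it has a truncated exponential density with mean $1$, which converges to $\e^{-z}$ in $L^1$. The same is then true of its density under $\rho$, which is $p(z)=\delta M'(1-\delta z)$. It follows that $M(1-\delta z)\to\e^{-z}$ locally uniformly. Since $p$ is monotone, also $p(z)\to\e^{-z}$ for every $z>0$. On the other hand, \eqref{eq:mass} with $a=\mu$ reads
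\[
(\ln p)'(z)=-\delta\mu\Big(1-\frac{M(1-\delta z)}{1-\delta z}\Big).
\]
Integrating over $(k,k+1)$, we obtain $\delta\mu\int_k^{k+1}(1-\e^{-z})\de z\to1$ for both $k=1$ and $k=2$. This is impossible, because the two integrals are different.
\end{proof}

\begin{remark}
Some questions remain open. For $I<1/2$ we have proved the uniqueness of the non radial maximizer, up to rotations, only near the threshold. For $I>1/2$ we have not excluded that radial maximizers reappear between $E_s(I)$ and $(1-I)/(8\pi)$, and we do not know for which $I$ the order of the transition changes. In Theorem \ref{thm:first} ii) the pair $(\lambda,a)$ differs in the two phases, by \eqref{eq:hj}, but the proof does not say which component jumps.
\end{remark}

\appendix
\section{Comparison of radial solutions}\label{app}

We prove Lemma \ref{lem:sturm}. The function $\Pi$ below is a linearized form of the Pohozaev functions used for the uniqueness of ground states in \cite{ET,PS}.

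Since $a>0$ and $\tau\le0$, we have $\lambda>0$. Let $h(s)=\lambda\e^s-4a$, and let $H\ge0$ be the primitive of $h$ which vanishes at the zero $s_0$ of $h$. The quotient
\[
k(s)=\frac{H(s)}{h(s)}=1-\frac{s-s_0}{\e^{s-s_0}-1}
\]
is smooth on $\R$, and $k'>0$. Below, $h$, $H$, $k$ and $k'$ are evaluated at $v(r)$.

Let $L=\Delta+\lambda\rho$, and let $\varphi$ be the regular radial solution of $L\varphi=0$ with $\varphi(0)=1$. Let $w=-rv'$, which is positive on $(0,1)$. From \eqref{eq:v},
\[
w'=rh,\qquad Lw=2h=-2\Delta v .
\]
So any $f$ as in the lemma has the form
\[
f=c_1\varphi+c_2w=w\,(c_1q+c_2),\qquad q=\varphi/w .
\]
It is enough to prove that $q'<0$ on $(0,1)$. Set
\[
\Theta(r)=\int_0^rh\varphi\,s\de s .
\]
The Wronskian identity $r(\varphi w'-w\varphi')=2\Theta$ gives
\begin{equation}\label{eq:qprime}
q'=-\frac{2\Theta}{rw^2}.
\end{equation}
By \eqref{eq:strict}, $h_0=h(v(0))>0$. As $r\to0$, both $w$ and $\Theta$ are asymptotic to $h_0r^2/2$. In particular $\Theta>0$ for small $r$. Suppose that $\Theta$ has a first zero $r_1\in(0,1)$.

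Since $\Theta'=qww'$, an integration by parts and \eqref{eq:qprime} give
\[
0=\Theta(r_1)=\frac12q(r_1)w(r_1)^2+\int_0^{r_1}\frac\Theta r\de r .
\]
Hence $q(r_1)<0$. Now define
\[
\Pi=\Theta+r^2Hq-\frac{2k\Theta}{w}.
\]
As $r\to0$, both $r^2Hq$ and $2k\Theta/w$ tend to $2k(v(0))$, so $\Pi\to0$. Using $v'=-w/r$, $w'=rh$, $kh=H$ and \eqref{eq:qprime}, we find
\begin{align*}
\Theta'&=rhwq,\\
(r^2Hq)'&=2rHq-rhwq-\frac{2rH\Theta}{w^2},\\
\Big(\frac{2k\Theta}w\Big)'&=-\frac{2k'\Theta}r+2rHq-\frac{2rH\Theta}{w^2}.
\end{align*}
Therefore $\Pi'=2k'\Theta/r>0$ on $(0,r_1)$, and $\Pi(r_1)>0$. But $\Pi(r_1)=r_1^2H(v(r_1))\,q(r_1)\le0$. This contradiction shows that $\Theta>0$ on $(0,1)$, and \eqref{eq:qprime} concludes the proof. \qed

\begin{thebibliography}{99}

\bibitem{B} D. Bartolucci, \emph{Global bifurcation analysis of mean field equations and the Onsager microcanonical description of two-dimensional turbulence}, Calc. Var. Partial Differential Equations 58 (2019); arXiv:1609.04139.

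\bibitem{BJLY} D. Bartolucci, A. Jevnikar, Y. Lee, W. Yang, \emph{Non degeneracy, mean field equations and the Onsager theory of 2D turbulence}, Arch. Ration. Mech. Anal. 230 (2018), 397--426.

\bibitem{BCN} D. Benedetto, E. Caglioti, M. Nolasco, \emph{Microcanonical phase transitions for the vortex system}, Math. Mech. Complex Syst. 12 (2024); arXiv:2307.00345.

\bibitem{BLS} L. Bugiera, E. Lenzmann, J. Sok, \emph{On symmetry and uniqueness of ground states for linear and nonlinear elliptic PDEs}, SIAM J. Math. Anal. 54 (2022).

\bibitem{CLMP1} E. Caglioti, P.-L. Lions, C. Marchioro, M. Pulvirenti, \emph{A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description}, Comm. Math. Phys. 143 (1992), 501--525.

\bibitem{CLMP2} E. Caglioti, P.-L. Lions, C. Marchioro, M. Pulvirenti, \emph{A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description. Part II}, Comm. Math. Phys. 174 (1995), 229--260.

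\bibitem{CZD} M. Coti Zelati, M. G. Delgadino, \emph{Entropy maximization in the two-dimensional Euler equations}, arXiv:2405.14738.

\bibitem{DD} M. Dolce, T. D. Drivas, \emph{On maximally mixed equilibria of two-dimensional perfect fluids}, Arch. Ration. Mech. Anal. 246 (2022), 735--770.

\bibitem{ET} L. Erbe, M. Tang, \emph{Uniqueness theorems for positive radial solutions of quasilinear elliptic equations in a ball}, J. Differential Equations 138 (1997), 351--379.

\bibitem{ES} G. L. Eyink, H. Spohn, \emph{Negative-temperature states and large-scale, long-lived vortices in two-dimensional turbulence}, J. Stat. Phys. 70 (1993), 833--886.

\bibitem{FWZ} B. Fan, Y. Wang, W. Zhan, \emph{Radial symmetry of stationary and uniformly-rotating solutions to the 2D Euler equation in a disc}, arXiv:2412.05973.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

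\bibitem{K} M. K.-H. Kiessling, \emph{Statistical mechanics of classical particles with logarithmic interactions}, Comm. Pure Appl. Math. 46 (1993), 27--56.

\bibitem{KL} M. K.-H. Kiessling, J. L. Lebowitz, \emph{The micro-canonical point vortex ensemble: beyond equivalence}, Lett. Math. Phys. 42 (1997), 43--56.

\bibitem{LS} E. Lenzmann, J. Sok, \emph{A sharp rearrangement principle in Fourier space and symmetry results for PDEs with arbitrary order}, Int. Math. Res. Not. (2021); arXiv:1805.06294.

\bibitem{NNS} Y. Naito, T. Nishimoto, T. Suzuki, \emph{Radial symmetry of positive solutions for semilinear elliptic equations in a disc}, Hiroshima Math. J. 26 (1996), 531--545.

\bibitem{O} L. Onsager, \emph{Statistical hydrodynamics}, Nuovo Cimento Suppl. 6 (1949), 279--287.

\bibitem{PS} P. Pucci, J. Serrin, \emph{Uniqueness of ground states for quasilinear elliptic equations in the exponential case}, Indiana Univ. Math. J. 47 (1998), 529--539.

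\bibitem{R} M. T. Reeves et al., \emph{Turbulent relaxation to equilibrium in a two-dimensional quantum vortex gas}, Phys. Rev. X 12 (2022), 011031; arXiv:2010.10049.

\bibitem{Sm} R. A. Smith, \emph{Phase-transition behavior in a negative-temperature guiding-center plasma}, Phys. Rev. Lett. 63 (1989), 1479--1482.

\bibitem{SO} R. A. Smith, T. M. O'Neil, \emph{Nonaxisymmetric thermal equilibria of a cylindrically bounded guiding-center plasma or discrete vortex system}, Phys. Fluids B 2 (1990), 2961--2975.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{TW} B. Turkington, N. Whitaker, \emph{Statistical equilibrium computations of coherent structures in turbulent shear layers}, SIAM J. Sci. Comput. 17 (1996), 1414--1433.

\end{thebibliography}

\end{document}
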